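\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\ssu}{\mathrm{ss}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Euclidean distance degree of the $n$-point relative pose problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Five general point pairs in two calibrated images are consistent with ten essential matrices. With $n\geq 6$ noisy pairs there is no exact solution, and the cameras and the scene have to be fitted together by least squares. We find an exact formula for the number of complex critical points of this problem when the error is measured by angles. The number is $378412$ for six points and grows like $\frac23n^52^n$. For general real data, at least $2^n$ critical points are real. The proof expresses the count as an integral of Euler obstructions and evaluates it on a smooth eightfold cover of the essential variety.
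\end{abstract}

\section{Introduction}
Two calibrated cameras photograph the same $n$ points, and neither the points nor the relative position of the cameras is known. The \emph{relative pose problem} asks us to recover both from the pictures. For $n=5$ it has ten complex solutions up to the usual symmetries \cite{D}. For $n\geq6$ noise makes the equations inconsistent, so one looks for the cameras and the scene that fit best.

To be precise, let $x_j,y_j\in\RR^3$ be the unit vectors along which the two cameras see the $j$-th point. The unknowns are a rotation $R$ and the unit direction $t$ of the line joining the cameras. Without noise, $x_j$ and $Ry_j$ would lie in a plane containing $t$. Let $\nu_j\perp t$ be a normal vector of this unknown plane. We wish to minimize
\begin{equation}\label{eq:error}
\mathrm{error}(R,t,\nu_1,\dots,\nu_n)=\sum_{j=1}^n\frac{\ip{x_j}{\nu_j}^2+\ip{Ry_j}{\nu_j}^2}{\ip{\nu_j}{\nu_j}} .
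\end{equation}
This is the sum of the squared sines of the angles by which the observed lines of sight must be turned in order to meet. It is two-view \emph{bundle adjustment} with the angular error of Oliensis \cite{O}, which applies to every calibrated central camera (see also \cite{LC}). The error depends only on the lines $[\nu_j]$ and on the \emph{essential matrix} $E=[t]_\times R$ up to scale. We count critical points in these variables.

\begin{thm}\label{thm:main}
For $n\geq6$ and general unit vectors $x_j,y_j$, the function \eqref{eq:error} has exactly
\[
p(n)=\frac{2^{n+1}}{3}\bigl(n^5-2n^4+16n^3+11n^2+46n+51\bigr)-\frac43\bigl(64n^3+72n^2-100n-9\bigr)
\]
complex critical points, all nondegenerate. If the vectors are real, then at least $2^n$ of the critical points are real.
\end{thm}

The first values are $p(6)=378412$ and $p(7)=1537532$. The complex count is unchanged if the $2n$ squares in \eqref{eq:error} are given arbitrary nonzero weights.

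The earlier counts closest to ours concern \emph{triangulation}, where the cameras are known. Harris and Lowengrub \cite{HL} bounded the number of critical points for $N$ cameras by computing a Chern-Mather class. Maxim, Rodriguez and Wang \cite{MRW} then proved that it equals $\frac92N^3-\frac{21}2N^2+8N-4$, as conjectured in \cite{ED}. Variants are treated in \cite{FR,HS}. The opposite problem, with a known scene and an unknown camera, is studied in \cite{CDL}. These problems have a fixed number of unknowns, and the proved or conjectured counts are polynomials. In ours, each measurement brings a new unknown and the count is exponential. We do not treat three or more unknown cameras, or errors measured in an affine image plane.

The number $p(n)$ is the \emph{Euclidean distance degree} \cite{ED}, for the standard metric, of the \emph{calibrated two-view variety} $X_n\subset\CC^{6n}$ of consistent measurements. As in \cite{HL}, we work on a smooth model and ask which higher discriminants \cite{MS} contribute. As in \cite{MRW}, we turn the count into an Euler characteristic weighted by Euler obstructions. The new difficulty is that $\dim X_n=5n+5$ grows with $n$. We deal with it by integrating out the world points one at a time.

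In section \ref{sec:cover} we construct a smooth cover of the five-dimensional essential variety and compute its Chern classes. In section \ref{sec:hd} we show that $\ED(X_n)$ is the integral of a constructible function on the essential variety. The last section evaluates this integral and deduces theorem \ref{thm:main}. The term containing $2^n$ comes from Bertini's theorem, and the cubic comes from degenerate complex poses.

\section{Definitions and notation}\label{sec:notation}
Let $V=\CC^3$ and $W=V\oplus V$ carry their standard bilinear forms, and write $|x|^2=\ip xx$. Following \cite{FKO}, we identify $V$ with $\mathrm{Sym}^2\CC^2$. We normalize so that $\ip{\alpha^2}{\beta^2}=2[\alpha,\beta]^2$, where $[\ ,\ ]$ is the determinant. A vector $x\in V$ is then also a binary quadric $x(\alpha)=\ip{x}{\alpha^2}$.

The \emph{essential variety} $\EE\subset\PP(V\otimes V)$ is the closure of the set of essential matrices. By \cite[Prop.~2.1 and its proof]{FKO} it has the following orbits under $SO_3\times SO_3$, indexed by dimension:
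\begin{itemize}
\item $O_5$ consists of the $[t]_\times R$ with $|t|^2=1$. Equivalently, it consists of the $\alpha_1^2\otimes\beta_1^2+\alpha_2^2\otimes\beta_2^2$ with $[\alpha_1,\alpha_2][\beta_1,\beta_2]\neq0$.
\item $O_4$ consists of the remaining points of rank two.
\item $O_3$ consists of the $m\otimes\beta^2$ with $|m|^2\neq0$, and $O_3'$ of their transposes.
\item $O_2$ consists of the $\alpha^2\otimes\beta^2$, and is the singular locus.
\end{itemize}
Put $\EE^\circ=\EE\setminus O_2$ and $q_E(x,y)=x^TEy$. Let $Z\subset\EE^\circ\times W$ be the hypersurface $q_E(z)=0$, with fibers $Z_E$, and let $Z^n$ be its $n$-th fiber power over $\EE^\circ$. The variety $X_n$ is the closure of the image of $Z^n$ in $W^n$.

We assume $n\geq6$ throughout. For $E\in O_5$, the points of $Z_E$ define an irreducible family of hyperplanes in $\PP(V\otimes V)$ whose only common point is $E$. Six general members therefore meet $\EE$ only in $E$, so $Z^n\to X_n$ is birational.

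The data $u_j=(x_j,y_j)\in W$ are general, and are not normalized until section \ref{sec:final}. In particular:
\begin{itemize}
\item[(G1)] The $x_j$ have $2n$ distinct roots in $\PP^1$, and so do the $y_j$. Hence a point $E\in O_2$ satisfies $q_E(u_j)=0$ for at most two indices $j$.
\item[(G2)] A point $(\alpha:\beta)\in\PP^3$ satisfies $x_j(\alpha)^2+y_j(\beta)^2=0$ for at most three indices $j$.
\end{itemize}

Constructible functions are integrated and pushed forward using the Euler characteristic, and $c_*$ is MacPherson's Chern class \cite{M}. We write $\Con(X)$ for the conormal variety of $X$, and $\ssu(F)$ for the support of the characteristic cycle of $F$. Thus $\ssu(\Eu_X)=\Con(X)$. If $f(x)=0$, let $\psi_fF(x)$ be the integral of $F$ over the Milnor fiber of $f$ at $x$, and put $\mu_fF(x)=\psi_fF(x)-F(x)$. Elsewhere put $\mu_fF=0$. We use the following standard facts.
\begin{itemize}
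\item[(F1)] For a proper map $\pi$ of smooth varieties, every covector in $\ssu(\pi_*F)$ pulls back into $\ssu(F)$ at some point of the fiber. Characteristic cycles are compatible with external products and non-characteristic pullback. If $df_x\notin\ssu(F)$ then $\mu_fF(x)=0$. See \cite{Sb,St}.
\item[(F2)] The operation $\mu_f$ is unchanged when $f$ is multiplied by a unit. It commutes with proper pushforward, and with restriction to a submanifold transverse to a suitable stratification. If a linear circle action preserves $f$ and $F$, then $\mu_fF(0)$ can be computed on the fixed subspace. Adding the square of a new variable to $f$ changes the sign of $\mu_fF$, and adding the variable itself makes it zero. See \cite{Sb}.
\item[(F3)] If $f$ is a section of a line bundle $L$ on a projective variety, then
\[
c_*(F\cdot\one_{f\neq0})=\frac{c_*(F+\mu_fF)}{1+c_1(L)}.
\]
For $F=\one$ on a smooth variety this is \cite[Thm.~0.2]{PP}, and the general case follows by resolution and pushforward. If $f$ is a general member of a linear system, then $\mu_fF$ vanishes off the base locus.
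\item[(F4)] For $F$ on $\CC^n$, a general linear function $\lambda$ and a general $s\in\CC$, we have $\int F\cdot\one_{\lambda\neq s}=-\sum_x\mu_{\lambda-\lambda(x)}F(x)$. See \cite{ST}.
\end{itemize}

\section{A smooth cover of the essential variety}\label{sec:cover}
\subsection{Constructing the cover}
Give $\PP^3\times\PP^3$ the coordinates $(\alpha_+:\beta_+)$ and $(\alpha_-:\beta_-)$, with $\alpha_\pm,\beta_\pm\in\CC^2$. Let $Y$ be the smooth hypersurface $[\alpha_+,\alpha_-]=[\beta_+,\beta_-]$, and let $A$ denote this common value. Put $D=\{A=0\}$ and $U=Y\setminus D$. We map $Y$ rationally to $\EE$ by
\[
E=\alpha_+^2\otimes\beta_-^2-\alpha_-^2\otimes\beta_+^2 .
\]
The base locus is the union of the diagonal $\Delta_1$ and the twisted diagonal $\Delta_2=\{(\alpha_-:\beta_-)=(-\alpha_+:\beta_+)\}$. The rest of $D$ maps to $O_2$.

Up to a change of basis and an exchange of the two cameras, every point of the base locus lies in the chart
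\[
\alpha_\pm=\sigma_2\pm\sigma_1,\qquad \beta_\pm=\beta\mp\tfrac12A\beta',\qquad A=2[\sigma_1,\sigma_2],
\]
where $\beta=(1,\tau)$, $\beta'=(0,1)$ and $(\tau,\sigma_1,\sigma_2)\in\CC^5$. In this chart $\Delta_i=\{\sigma_i=0\}$, so the two diagonals are transverse.

Let $\tilde Y$ be the blowup of both, with exceptional divisors $G_i=\{\gamma_i=0\}$. Write
\[
\sigma_i=\gamma_i\hat\sigma_i,\qquad \gamma=\gamma_1\gamma_2,\qquad A=\gamma\hat A,\qquad m=2\hat\sigma_1\hat\sigma_2\in V .
\]
The divisors $G_1$, $G_2$ and $\hat D=\{\hat A=0\}$ have normal crossings near $\gamma=0$. Let $G_i^\circ$ be the complement in $G_i$ of the other two. We have $(\alpha_\pm^2,\beta_\pm^2)=v\pm\gamma\dot v$, where
\[
v=(v',v'')=(\gamma_1^2\hat\sigma_1^2+\gamma_2^2\hat\sigma_2^2,\ \beta^2+\tfrac14A^2\beta'^2),\qquad
\dot v=(\dot v',\dot v'')=(m,\ -\hat A\beta\beta').
\]
The vectors $v$ and $\dot v$ are independent along $\gamma=0$. Both pairs $(v',\dot v')$ and $(v'',\dot v'')$ have Gram matrix $\hat A^2\,\mathrm{diag}(\gamma^2,-1)$. After division by $2\gamma$ our map becomes
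\begin{equation}\label{eq:E}
E=\dot v'\otimes v''-v'\otimes\dot v''=m\otimes v''+\hat A\,v'\otimes\beta\beta' .
\end{equation}

\begin{prop}\label{prop:cover}
Formula \eqref{eq:E} defines a morphism $\tilde Y\to\EE$. It sends $\hat D$ to $O_2$, and restricts to coverings $U\to O_5$ of degree $8$ and $G_i^\circ\to O_4$ of degree $2$. Near a point of $O_3$, the functions $\tau$, $[\hat\sigma_i]$ and $\epsilon_i=\gamma_i^2$ are local coordinates on $\EE$.
\end{prop}
\begin{proof}
A point of $O_5$ determines the pairs $([\alpha_\pm],[\beta_\pm])$ up to their order. The remaining freedom is $\beta_\pm\mapsto\lambda^{\pm1}\beta_\pm$ with $\lambda^4=1$. On $G_1^\circ$, the tensor \eqref{eq:E} determines exactly $\tau$, $[\hat\sigma_1]$, $[\hat\sigma_2]$ and $\gamma_2^2$. Both maps are equivariant, so they are coverings. At $\epsilon=0$ and $\hat A\neq0$, the tensor \eqref{eq:E} and its five partial derivatives span the six-dimensional space $V\otimes\beta^2+V\otimes\beta\beta'$. This gives the last claim, and the others can be read off from \eqref{eq:E}.
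\end{proof}

The deck transformation with $\lambda=\sqrt{-1}$ exchanges $G_1$ and $G_2$, so it is enough to study $G_1$.

\subsection{The Chern classes of the cover}
Let $h_\pm$ be the hyperplane classes of $\PP^3\times\PP^3$. Put $h=h_++h_-$ and $e=h_+h_-$, so that $h^6=20$, $h^4e=6$ and $h^2e^2=2$.

\begin{prop}\label{prop:cU}
On $\PP^3\times\PP^3$ we have $c_*(\one_U)=h(1+h+2e)^2$.
\end{prop}
\begin{proof}
The divisor $D$ is singular exactly along the two lines that form $\Delta_1\cap\Delta_2$. Transverse to them, $A$ is a nondegenerate quadric in four variables, so $\mu_A\one=-1$ there. Each line has Chern class $hp_0$ with $p_0=e^2(1+h)$. By (F3),
\[
c_*(\one_U)=\frac{h(1+h+e)^4}{(1+h)^2}-2he^2=h(1+h+2e)^2.\qedhere
\]
\end{proof}

The divisor $G_1$ is a $\PP^1$-bundle $\varpi:G_1\to\tilde\Delta$, where $\tilde\Delta$ is the blowup of $\Delta_1=\PP^3$ along the lines $\alpha=0$ and $\beta=0$. Let $H$, $P$, $Q$ be the hyperplane classes of $(\alpha:\beta)$, $[\alpha]$, $[\beta]$, and put $K=P+Q-H$. The exceptional divisors $H-P$ and $H-Q$ are disjoint sections of $\tilde\Delta\to\PP^1\times\PP^1$. It follows that
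\begin{equation}\label{eq:chow}
HK=PQ,\qquad H^3=H^2K=1,\qquad HK^2=K^3=-1 .
\end{equation}

\begin{prop}\label{prop:cG}
$\displaystyle \varpi_*\frac{c_*(\one_{G_1^\circ})}{1+2\hat D}=-(1+2H)(1+2K)\frac{1-4K}{1+4K}$.
\end{prop}
\begin{proof}
The intersection $\hat D\cap G_1$ is a section of $\varpi$. It picks out the direction of the line joining $(\alpha:0)$ to $(0:\beta)$. On this section, the tautological class $G_1$ is therefore the relative tangent class $2H-P-Q=H-K$ of $\tilde\Delta\to\PP^1\times\PP^1$. Also $G_2=H-K$ and $h=2H$ there. So $\hat D=h-G_1-G_2$ restricts to $2K$.

The logarithmic tangent bundle now gives $c_*(\one_{G_1^\circ})=(1+2P)(1+2Q)(1+\hat D-2K)$. The result follows from $(1+2P)(1+2Q)=(1+2H)(1+2K)$ and the rule $\varpi_*g(\hat D)=(g(2K)-g(0))/2K$.
\end{proof}

\section{Higher discriminants}\label{sec:hd}
An Euler characteristic computed on $Z^n$ could count critical points on the higher discriminants of $Z^n\to W^n$ along with those on $X_n$. In this section we show that this does not happen if we weight by Euler obstructions.

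\subsection{The Euler obstruction of $Z$}
Near $O_3$ we use the following linear coordinates on $W$:
\[
a=\ip mx,\quad r_i=x(\hat\sigma_i),\quad b=\ip{v''}y,\quad c=\ip{\dot v''}y,\quad d=y(\beta').
\]
By \eqref{eq:E}, the equation of $Z$ is
\begin{equation}\label{eq:Z}
ab=c\,(\epsilon\cdot r),\qquad \epsilon\cdot r=\epsilon_1r_1+\epsilon_2r_2 .
\end{equation}
We denote the coefficients of a covector by $\lambda_a,\lambda_b,\lambda_c\in\CC$ and $\lambda_\epsilon,\lambda_r\in\CC^2$.

\begin{lem}\label{lem:euZ}
If $E$ has rank two, then $\Eu_Z$ equals $2$ on the vertex of the quadric $Z_E$ and $1$ on the rest of it. If $E\in O_3$, then $\Eu_Z$ restricts to
\[
\one_{a=0}+\one_{b=0}-\one_{a=b=0}+\one_{a=b=c=0}+\one_{a=b=r=0}.
\]
\end{lem}
\begin{proof}
A nondegenerate quadric cone in an even number of variables has Euler obstruction $2$ at its vertex. The quadrics $Z_E$ of rank four form a locally trivial family, which gives the first claim. The same fact handles every point of the hypersurface \eqref{eq:Z} in $\CC^7$ except the origin.

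Let $\pi:\tilde Z\to Z$ be the modification $\theta_0a=\theta_1c$, $\theta_0(\epsilon\cdot r)=\theta_1b$ in $\CC^7\times\PP^1$. It is smooth where $\theta_1\neq0$, and is the quadric $\epsilon\cdot r=\theta_1b$ where $\theta_0=1$. Hence $\pi_*\Eu_{\tilde Z}$ agrees with $\Eu_Z$ off the origin, and equals $3$ at the origin. A covector at the origin with $\lambda_\epsilon\cdot\lambda_r\neq0$ does not pull back into $\Con(\tilde Z)$ in either chart. By (F1), the origin does not appear in the characteristic cycle of $\pi_*\Eu_{\tilde Z}$. Therefore $\pi_*\Eu_{\tilde Z}=\Eu_Z$.
\end{proof}

\subsection{The critical equations}
We write points of $\Con(Z)$ as $(E,z;\omega,\xi)$, with $\omega\in T_E^*\EE$ and $\xi\in W^*=W$. Define
\[
\KK=\Bigl\{(E,z_j;\omega_j,\xi_j)\in\Con(Z)\text{ for }1\leq j\leq n\ :\ \sum_j\omega_j=0\Bigr\},\qquad \kappa=(z_j+\xi_j)_j:\KK\to W^n .
\]
For $E=[t]_\times R$ and $\nu\perp t$, put $M_\nu=\{(x,y):\ip x\nu=\ip{Ry}\nu=0\}$. These spaces form one ruling of $Z_E$.

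Let $Z^0\subset Z^n$ be the dense open set on which the following hold: $E\in O_5$; each $z_j$ lies on a unique $M_{\nu_j}$, and $|\nu_j|^2\neq0$; the covectors $d_Eq_E(z_j)$ span $T^*_E\EE$; and the projection to $X_n$ is an open embedding. The part $\KK^0$ of $\KK$ over $Z^0$ is a vector bundle, and is open and dense in $\Con(X_n)$. By definition, $\ED(X_n)$ is the degree of $\kappa|_{\KK^0}$.

\begin{prop}\label{prop:hd}
The part of $\KK\setminus\KK^0$ over $O_5\cup O_4$ has dimension less than $6n$. For general $u\in W^n$ we have $\kappa^{-1}(u)\subset\KK^0$.
\end{prop}

The proof uses a dimension count.

\begin{lem}\label{lem:count}
Let $\Omega$ be an irreducible variety with a $\CC^*$-action, and let $\omega:\Omega\to\CC^d$ be an equivariant map whose image spans. Consider the solutions in $\Omega^k$ of $\omega_1+\dots+\omega_k=\omega_0$. Those at which the $\omega_j$ span $\CC^d$ meet every $(\CC^*)^k$-invariant subvariety in codimension at least $d$. The others have codimension at least $k$.
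\end{lem}
\begin{proof}
Choose $l$ of the $\omega_j$ that form a basis of their span. The equation determines the scales of these, which imposes $l$ conditions. If $l<d$, then each of the other $k-l$ vectors is also confined to a proper subspace.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:hd}]
Let $E$ have rank two. By local triviality, the fiber $\Omega$ of $\Con(Z)$ over $E$ is isomorphic to $\Con(Z_E)$, so it is irreducible of dimension $6$. Its covectors $\omega$ span $T_E^*\EE$, because a quadric vanishing on $Z_E$ is a multiple of $q_E$. Lemma \ref{lem:count} with $d=5$ and $k=n\geq6$ gives the first claim.

Now let $E\in O_3$. The second component of $\xi_j$ is a combination of $\beta^2$ and $\beta\beta'$, so $b(z_j)=y_j(\beta)$. By (G1) we may assume that $b(z_j)\neq0$ for all $j>1$. These indices range over the irreducible sixfold of conormal vectors at the points with $a=0\neq b$. The corresponding covectors $\omega$ span the four-dimensional annihilator of $\partial_\tau$. Hence
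\begin{equation}\label{eq:tau}
0=\omega_1(\partial_\tau)=-2c\lambda_b/\hat A-\hat A\,d\,\lambda_c .
\end{equation}
We claim that the points of $\Con(Z)$ over $E$ satisfying \eqref{eq:tau} form a set of dimension at most $6$. Over smooth points of $Z$ the dimension is at most $5+1$. Over $\{a=b=c=0,\ r\neq0\}$ it is at most $3+3$.

This leaves the plane $a=b=r=0$. Differentiating \eqref{eq:Z} shows that $\lambda_\epsilon\cdot\lambda_r=c\lambda_a\lambda_b$ on $\Con(Z)$. Where $c\neq0$ we have $\lambda_c=0$, so $\lambda_b=0$ by \eqref{eq:tau}, and the dimension is at most $2+4$. Where $c=0$, the eight variables $d,\lambda$ satisfy $\lambda_\epsilon\cdot\lambda_r=0$ and $d\cdot\lambda_c=0$. This proves the claim.

By lemma \ref{lem:count}, the relevant part of $\KK$ over $O_3$ has dimension at most $3+6+6(n-1)-4<6n$. The same holds over $O_3'$.
\end{proof}

\subsection{The offset hypersurface}
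For fixed $E\in O_5$, the critical values of one term of \eqref{eq:error} are the eigenvalues of a $2\times2$ matrix \cite{O}. They are the roots $\phi$ of
\begin{equation}\label{eq:C}
\delta\phi^2-T\phi+q_E(u)^2=0,\qquad \delta=\tfrac12\mathrm{tr}(EE^T),\quad T=|E^Tx|^2+|Ey|^2,
\end{equation}
where $u=(x,y)$. Let $C\subset\EE^\circ\times W\times\CC$ be this hypersurface. Differentiating $\phi=|u-z|^2$ shows that the closed embedding
\begin{equation}\label{eq:legendre}
(E,z;\omega,\xi)\longmapsto\bigl(E,\,z+\xi,\,|\xi|^2;\ d\phi-2\omega-2\xi\,du\bigr)
\end{equation}
identifies $\Con(Z)$ with the part of $\Con(C)$ on which $d\phi$ has coefficient $1$.

We write $F\equiv F'$ if $F-F'$ does not depend on $\phi$. The next lemma adapts the Radon transform formula of Ernstr\"om \cite{E}.

\begin{lem}\label{lem:radon}
$\displaystyle\Eu_C(E,u,\phi)\equiv-\int_{|z-u|^2=\phi}\Eu_Z(E,z)$.
\end{lem}
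\begin{proof}
Embed $W$ in $\PP^7$ by $(z_0:z:z_7)=(1:z:|z|^2)$ and extend $\Eu_Z$ by zero. The integral is obtained by smooth pullback to the incidence variety $z_7-2\ip uz+(|u|^2-\phi)z_0=0$, followed by proper pushforward. By (F1), a covector in its characteristic cycle that involves $d\phi$ comes from a point with $z_0\neq0$. It is therefore a multiple of \eqref{eq:legendre}.

Every other component of the cycle is conormal to a variety invariant under translation of $\phi$. So the integral is equivalent to a multiple of $\Eu_C$. At a general point of $C$, the distance function has one Morse point on the fivefold $Z_E$ with value $\phi$. The multiple is thus $-1$.
\end{proof}

Choose general $w_1,\dots,w_n,s\in\CC$, put $\Phi=\sum w_j\phi_j$, and define
\begin{equation}\label{eq:theta}
\Theta(E)=\int_{\{\Phi\neq s\}\subset\CC^n}\ \prod_{j=1}^n\Eu_C(E,u_j,\phi_j).
\end{equation}
Since $\chi(\CC^*)=0$, each factor may be replaced by an equivalent function.

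\begin{prop}\label{prop:euler}
$\ED(X_n)=-\int_{\EE^\circ}\Theta$.
\end{prop}
\begin{proof}
Let $F$ be the product in \eqref{eq:theta}, regarded as a function on $\EE^\circ\times\CC^n$. On $O_2$ we have $\delta=T=0$, so by (G1) the equations \eqref{eq:C} have no common solution there. Thus the support of $F$ is proper over $\CC^n$. By (F4), $-\int\Theta$ is the sum of the values of $\mu_{\Phi-\Phi(x)}F$ at all points $x$.

Call $(E,u)$ \emph{special} if $E$ comes from a point of $G_1$ over $(\alpha:\beta)$ with $x(\alpha)=y(\beta)=0$. We claim that over any other pair, $\Con(C)$ contains no nonzero covector pulled back from $\EE^\circ$. Over $O_5$ this follows from homogeneity. Elsewhere $\delta=0$ and $T=-\hat A^2(x(\alpha)^2+y(\beta)^2)$. If $T\neq0$, then $C$ is locally the graph of a function of $(E,u)$. If $T=0$, then $E\in O_4$, and $T$ and $q_E$ have independent differentials in $u$. The hypersurface $\phi(T-\delta\phi)=q_E^2$ is then locally trivial over $\EE^\circ$. This proves the claim.

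By (G1), at most one pair $(E,u_j)$ is special. So the product defining $F$ is non-characteristic when the $u_j$ are allowed to vary. Restriction to general $u_j$ is non-characteristic as well. By (F1) and \eqref{eq:legendre}, the condition $d\Phi\in\ssu(F)$ requires points of $\Con(Z)$ with
\[
z_j+\xi_j=u_j,\qquad \phi_j=|\xi_j|^2,\qquad \sum w_j\omega_j=0 .
\]
Multiplying $(z_j,\xi_j,\omega_j)$ by $(\sqrt{w_j},\sqrt{w_j},w_j)$ turns these into the fiber of $\kappa$ over the general point $(\sqrt{w_j}u_j)_j$. By proposition \ref{prop:hd}, this fiber consists of $\ED(X_n)$ general points of $\KK^0$.

They are nondegenerate critical points of the distance function on $X_n$. At each of them the equations \eqref{eq:C} have simple roots, as this open condition holds at a general point of the zero section of $\KK^0$. So $F$ is locally the indicator function of a smooth fivefold. On it, $\Phi$ is obtained from the distance function by eliminating the $z_j$ at nondegenerate critical points. Hence $\Phi$ has a Morse point, which contributes $1$.
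\end{proof}

\section{The Euler characteristic and the ED degree}
We now integrate $\Theta$ over each orbit, and then collect the results.

\subsection{The basic setup}
Lemma \ref{lem:euZ} expresses $\Eu_Z$ through linear spaces. Let $L\subset W$ be a subspace on which the quadratic form has rank $k$. Completing the square gives
\begin{equation}\label{eq:gauss}
\chi\bigl(L\cap\{|z-u|^2=\phi\}\bigr)\equiv
\begin{cases}(-1)^k\one_{\phi=|\xi|^2}&\text{if }u\in\xi+L\text{ with }\xi\in L^\perp,\\ 0&\text{if }u\notin L+L^\perp.\end{cases}
\end{equation}

\begin{prop}\label{prop:O3}
$\int_{O_3}\Theta=\int_{O_3'}\Theta=6-12n$.
\end{prop}
\begin{proof}
Let $E=m\otimes\beta^2$ and $\phi_0=\ip xm^2/|m|^2$. Lemmas \ref{lem:euZ} and \ref{lem:radon}, together with \eqref{eq:gauss}, give
\[
\Eu_C\equiv\begin{cases}\one_{\phi=\phi_0}&\text{if }y(\beta)\neq0,\\ -\one_{\phi=0}-\one_{\phi=\phi_0+|y|^2}+\one_{\phi=|x|^2}&\text{if }y(\beta)=0.\end{cases}
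\]
Fix $\beta$ and one of these terms for each $j$. Then $\{m:|m|^2\neq0,\ \Phi\neq s\}$ is the complement of two transverse smooth conics in $\PP^2$, and has Euler characteristic $3$. So the integral over $m$ is $-3$ at the $2n$ roots of the $y_j$, and $3$ elsewhere. The total is $3(2-2n)-6n$.
\end{proof}

For $E$ of rank two we use the second ruling of $Z_E$. For $\theta=(\theta':\theta'')\in\PP^1$ put
\[
\eta=\theta'^2+\theta''^2,\qquad \ell^\pm=\theta'x(\alpha_\pm)+\theta''y(\beta_\pm)=\ell\pm\gamma\dot\ell .
\]
The ruling consists of the spaces $L_\theta=\{\ell=\dot\ell=0\}$, and $\Eu_Z=\int_\theta\one_{L_\theta}$ on $Z_E$. The Gram matrix of $L_\theta^\perp$ is $\eta\hat A^2\,\mathrm{diag}(\gamma^2,-1)$. With $\ell$ and $\dot\ell$ now evaluated at $u$, we obtain
\begin{align}
\Eu_C&\equiv-\int_\theta\bigl(\one_{A^2\phi\eta=\ell^+\ell^-}+\one_{\phi=\eta=\ell^+=\ell^-=0}\bigr)&&\text{over }U,\label{eq:euU}\\
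\Eu_C&\equiv\int_{\{\theta\,:\,\ell=0\}}\bigl(\one_{\eta\neq0,\ \hat A^2\phi=-\dot\ell^2/\eta}-\one_{\phi=\eta=\dot\ell=0}\bigr)&&\text{over }G_i^\circ.\label{eq:euG}
\end{align}

On $\tilde Y\times(\PP^1)^n$, write $\eta_j,\ell_j,\dot\ell_j$ for these functions of $(\theta_j,u_j)$. Let $\tilde G_i=\{\gamma_i=\ell_1=\dots=\ell_n=0\}$, and let $\tilde G_i^\circ$ be its part over $G_i^\circ$. At a point of $\tilde G_1\cup\tilde G_2$ put
\[
I=\{j:\eta_j=0\},\qquad g_I=s\hat A^2+\sum_{k\notin I}w_k\dot\ell_k^2/\eta_k .
\]
We call the point \emph{exceptional} if $\gamma_1=\gamma_2=0$ and $\theta_j''=y_j(\beta)=0$ for some $j$, or if the same holds with the cameras exchanged. By (G1), all the $\theta_k''$ vanish at such a point, so $I=\emptyset$ there. The exceptional points lie over $4n$ points of $Y$.

\begin{lem}\label{lem:transverse}
At every point of $\tilde G_1\cup\tilde G_2$, the value of $g_I$ is a nonzero linear form in $(w,s)$. At a point that is not exceptional, those of the functions
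\[
\gamma_1,\ \gamma_2,\ \hat A,\qquad \ell_1,\dots,\ell_n,\qquad \eta_j,\ \dot\ell_j\ \ (j\in I),\qquad g_I
\]
that vanish have independent differentials.
\end{lem}
\begin{proof}
If the form were zero, then $E\in O_2$ and $\ell_k=\dot\ell_k=0$ for all $k\notin I$. By (G2) this gives $q_E(u_k)=0$ for at least $n-3\geq3$ indices, which contradicts (G1).

For the second claim, by generic smoothness it is enough to prove independence when $u,w,s$ also vary. The functions $\gamma_i,\hat A,\eta_j$ define a normal crossing divisor. For $j\in I$ we have $\theta_j'\theta_j''\neq0$, so $\ell_j$ and $\dot\ell_j$ are independent linear forms in $u_j$. For $k\notin I$, $\ell_k$ is a nonzero linear form in $u_k$ unless $\gamma_1=\gamma_2=\theta_k''=0$. In that case $\partial\ell_k/\partial\theta_k''=y_k(\beta)\neq0$. Finally, only $g_I$ involves $(w,s)$.
\end{proof}

\subsection{The orbit $O_4$}
Define $\tilde\Theta$ on $\tilde G_i$ to be $(-1)^{|I|}$ at the points of $\tilde G_i^\circ$ where $g_I\neq0$ and $\dot\ell_j=0$ for all $j\in I$, and zero elsewhere. By \eqref{eq:euG}, its pushforward to $G_1$ is the pullback of $\Theta$ to $G_1^\circ$, extended by zero. We call this function $\Theta_1$.

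\begin{lem}\label{lem:ctheta}
$\displaystyle c_*(\Theta_1)=\Bigl(1+4HK-\frac{8H}{1+2H}\Bigr)^n\frac{c_*(\one_{G_1^\circ})}{1+2\hat D}$.
\end{lem}
\begin{proof}
Let $\vartheta_j$ be the hyperplane class of the $j$-th $\PP^1$. On $\tilde G_1$, the expression $\dot\ell_j=(\ell_j^+-\ell_j^-)/2\gamma$ is a section of $\OO(2H-G_1-G_2+\vartheta_j)=\OO(\hat D+\vartheta_j)$. Form the $\PP^n$-bundle over $\tilde G_1$ with coordinates $p_0$ of class $\zeta$ and $p_j$ of class $\zeta+\hat D-\vartheta_j$. Consider the quadric of class $2\zeta+2\hat D$ given by
\begin{align*}
\mathcal Q&=s\hat A^2p_0^2+\sum_jw_j(2p_0p_j\dot\ell_j-\eta_jp_j^2)\\
&=g_Ip_0^2+\sum_{j\in I}w_j(2p_0p_j\dot\ell_j-\eta_jp_j^2)-\sum_{k\notin I}w_k\eta_k(p_k-p_0\dot\ell_k/\eta_k)^2 .
\end{align*}
Let $F$ be the indicator function of the part of $\{p_0\neq0\}$ over $\tilde G_1^\circ$. The second expression shows that $F\cdot\one_{\mathcal Q\neq0}$ pushes forward to $(-1)^n\tilde\Theta$.

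We check that $\mu_{\mathcal Q}F=0$. Suppose that $\mathcal Q=0$ is not transverse to a stratum of $F$ at some point. Then the squares with $k\notin I$ vanish. If $p_0=0$, then $I\neq\emptyset$, and the differential $-\sum_Iw_jp_j^2\,d\eta_j$ is nonzero on the stratum by lemma \ref{lem:transverse}. If $p_0\neq0$, then $\dot\ell_j=0$ for $j\in I$, and so $g_I=0$. The differential is again nonzero, by the same lemma or, at exceptional points, by Bertini's theorem for $g_\emptyset$.

By (F3), $(-1)^nc_*(\tilde\Theta)$ equals $c_*(\one_{\tilde G_1^\circ})$ times the sum of the residues of
\[
\frac{d\zeta}{\zeta(1+2\zeta+2\hat D)}\prod_j\frac{1+\zeta+\hat D-\vartheta_j}{\zeta+\hat D-\vartheta_j}
\]
at all poles other than $\zeta=-\frac12-\hat D$. There is no pole at infinity, so we can use the residue at this one point instead. Since $\vartheta_j^2=0$, we get
\[
c_*(\tilde\Theta)=\frac{\prod_j(1-4\vartheta_j)}{1+2\hat D}\,c_*(\one_{\tilde G_1^\circ}).
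\]
Multiplying by $\vartheta_j$ amounts to restricting to a general value of $\theta_j$. Hence $(1+2\hat D)c_*(\Theta_1)$ is the Chern class of
\[
\one_{G_1^\circ}\prod_j\bigl(1+\one_{x_j(\alpha)=y_j(\beta)=0}-4\cdot\one_{\theta'x_j(\alpha)+\theta''y_j(\beta)=0}\bigr)
\]
for a general $\theta$. The equations here are general members of base point free systems of classes $2P$, $2Q$ and $2H$. Expanding the product and applying (F3) finishes the proof.
\end{proof}

Proposition \ref{prop:cG} and the relations \eqref{eq:chow} now give
\begin{align}
J_1:=\int c_*(\Theta_1)&=-32-160n+576\binom n2+512\binom n3,\label{eq:J1}\\
J_2:=\int\frac{c_*(\Theta_1)}{1+4H}&=-16+176n+832\binom n2+512\binom n3.\label{eq:J2}
\end{align}
By proposition \ref{prop:cover}, $\int_{O_4}\Theta=J_1/2$.

\subsection{The open orbit}
\begin{prop}\label{prop:O5}
\[
\int_{O_5}\Theta=-2^n\left[34+48n+80\binom n2+116\binom n3+128\binom n4+80\binom n5\right]+\frac{J_2}2+64n .
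\]
\end{prop}

To prove this, let $\rho_j=A^2\phi_j$ be the fiber coordinates on the total space of $\OO(2h)^{\oplus n}$ over $Y$, and put
\[
B_j=\one_{\rho_j\eta_j=\ell_j^+\ell_j^-}+\one_{\rho_j=\eta_j=\ell_j^+=\ell_j^-=0},\qquad F_j=2-\int_{\theta_j}B_j,
\]
\[
F=\one_U\prod_jF_j,\qquad f=\sum_jw_j\rho_j-sA^2 .
\]
By \eqref{eq:euU}, $8\int_{O_5}\Theta=\int F\cdot\one_{f\neq0}$.

The function $F_j$ is supported where the binary quadric $\ell_j^+\ell_j^--\rho_j\eta_j$ has discriminant zero. These loci cut out a projective variety $\mathcal Y$, finite over $Y$. By (F3),
\begin{equation}\label{eq:split}
8\int_{O_5}\Theta=\int\frac{c_*(F)}{1+2h}+\int\frac{c_*(\mu_fF)}{1+2h}.
\end{equation}

We begin with the first term. In coordinates with $\eta=\theta_0\theta_1$ we have $\ell^\pm=\theta_0\ell^\pm_0+\theta_1\ell^\pm_1$. Up to scale, the four coefficients are $x(\alpha_\pm)+\sqrt{-1}\,y(\beta_\pm)$ and $x(\alpha_\pm)-\sqrt{-1}\,y(\beta_\pm)$. The number of $\rho$ for which the quadric is a nonzero square is $2-\one_{\ell_0^+\ell_0^-=0}-\one_{\ell_1^+\ell_1^-=0}$. After subtracting the second term of $B_j$ we find
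\[
\int_{\rho_j}F_j=2-\one_{\ell_0^+=0}-\one_{\ell_1^+=0}-\one_{\ell_0^-=0}-\one_{\ell_1^-=0}.
\]
Each of these divisors is a general member of a base point free system of class $2h_+$ or $2h_-$. By (F3) and proposition \ref{prop:cU},
\[
\int\frac{c_*(F)}{1+2h}=2^n\int\frac{h(1+h+2e)^2}{1+2h}(1+\varsigma)^n,
\]
where
\[
\varsigma=-\frac{2h_+}{1+2h_+}-\frac{2h_-}{1+2h_-}=-2h+4(h^2-2e)-8(h^3-3he).
\]
The integrals with $\varsigma^k$ in place of $(1+\varsigma)^n$ are, for $k=0,\dots,5$,
\begin{equation}\label{eq:main}
-272,\quad -384,\quad -640,\quad -928,\quad -1024,\quad -640 .
\end{equation}

\subsection{Calculating $\mu_fF$}
The function $\mu_fF$ is supported on the base locus $\{\rho=A=0\}$ in $\mathcal Y$. At $\rho_j=0$ the discriminant is $q_E(u_j)^2$. By (G1), the base locus therefore lies over $\Delta_1\cup\Delta_2$.

A function that does not depend on $\rho_j$ has $\mu_f=0$, so we may drop the constant $2$ from each $F_j$. Thus $\mu_fF$ is the pushforward from $\tilde G_1\cup\tilde G_2$ of
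\[
\tilde\mu=(-1)^n\mu_f\Bigl(\one_{\gamma\hat A\neq0}\prod_jB_j\Bigr)\Big|_{\rho=0}.
\]
For $k\notin I$ the function $B_k$ is locally the indicator of a graph. Eliminating $\rho_k$ gives
\begin{equation}\label{eq:f}
f=\sum_{j\in I}w_j\rho_j+\sum_{k\notin I}w_k\ell_k^2/\eta_k-\gamma^2g_I .
\end{equation}

\begin{lem}\label{lem:ordinary}
At a point that is not exceptional, $\tilde\mu=2\tilde\Theta$.
\end{lem}
\begin{proof}
Use the coordinates of lemma \ref{lem:transverse}. Each square in \eqref{eq:f} contributes a sign. For $j\in I$, pushing $B_j$ forward along $\ell_j$ gives $2-B_j'$ on $\gamma\neq0$, where
\[
B_j'=\one_{\rho_j\eta_j+\gamma^2\dot\ell_j^2=0}-\one_{\rho_j=\eta_j=\dot\ell_j=0}.
\]
The constant can again be dropped. After absorbing units into the coordinates, we are left with
\[
\tilde\mu=\psi_{f'}\Bigl(\one_{\gamma\hat A\neq0}\prod_{j\in I}B_j'\Bigr),\qquad f'=\sum_{j\in I}\rho_j+\gamma^2g,
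\]
where each of $\gamma_1,\gamma_2,\hat A,g,\dot\ell_j$ is either a coordinate or the constant $1$.

In each of the following cases there is a circle action with no fixed points on $\gamma\hat A\neq0$, so that $\tilde\mu=0$.
\begin{itemize}
\item If $\hat A$ is a coordinate, rotate it.
\item If both $\gamma_i$ are coordinates, rotate them in opposite directions. From now on we may take $\gamma$ to be a coordinate.
\item If $g$ is a coordinate, give $\gamma$, $g$ and the $\eta_j$ the weights $1$, $-2$ and $2$.
\item If $g=1$ and some $\dot\ell_j=1$, then $\rho_j+\gamma^2=\rho_j(1-\eta_j)$ on the support. Replace $(\rho_j,\eta_j)$ by $(\rho_j(1-\eta_j),\eta_j/(1-\eta_j))$. Now $f'$ does not involve $\gamma$, and we give $\gamma$ weight $1$ and every $\eta_i$ weight $2$.
\end{itemize}
In the remaining case, $g=1$ and all the $\dot\ell_j$ are coordinates. Giving $(\eta_j,\dot\ell_j)$ the weights $(2,1)$ reduces $B_j'$ to $\one_{\rho_j\neq0}$. The Milnor fiber of $\sum\rho_j+\gamma^2$, with the coordinate hyperplanes removed, has Euler characteristic $2(-1)^{|I|}$.
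\end{proof}

\begin{lem}\label{lem:exceptional}
The exceptional points over a given point of $Y$ contribute $128$.
\end{lem}
\begin{proof}
These points form the surface $\Pi=\PP^1\times\PP^1$ with coordinates $[\hat\sigma_1],[\hat\sigma_2]$. Let $j$ be the index with $y_j(\beta)=0$, set $\theta_j'=1$, and evaluate $b$ and $r_i$ at $u_j$. Dividing \eqref{eq:f} by a unit and rescaling the $\ell_k$ gives
\[
f=\sum_{k\neq j}\ell_k^2+(\theta_j''b+\gamma_1^2r_1+\gamma_2^2r_2)^2-\gamma^2g .
\]
Here $\gamma_1,\gamma_2,b,\theta_j''$ and the $\ell_k$ are coordinates normal to $\Pi$. The restriction of $g$ to $\Pi$ is
\[
g_0(m)=w_j^{-1}\Bigl(\sum_kw_k\ip{x_k}m^2-s|m|^2\Bigr),
\]
which is a general quadratic form in $m$, even for fixed $x_j$.

We may replace $g$ by $g_0$. Indeed, regard $g$ as a free variable and stratify the resulting model, which depends only on $x_j$. By Bertini's theorem, the graph of $g_0$ over $\Pi$ is transverse to the strata lying over $\Pi$. So the graphs of $g$ and of $g_0$ are both transverse to the stratification there, and (F2) applies.

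Now blow down, remove the $n-1$ squares, and rotate $\theta_j''$ and $b$ in opposite directions. The contribution becomes $-\chi(S)$, where
\[
S=\bigl\{(\sigma_1,\sigma_2)\in\CC^4:\ [\sigma_1,\sigma_2]\neq0,\ \ (x_j(\sigma_1)+x_j(\sigma_2))^2-g_0(2\sigma_1\sigma_2)=1\bigr\}.
\]
Project $S$ to the complement of the diagonal in $\Pi$. The fiber has Euler characteristic $-8k$, where $k$ is the number of distinct nonzero roots of $(r_1X+r_2)^2-g_0X$. The discriminant of this polynomial is $g_0(g_0-4r_1r_2)$.

The locus $r_1r_2\neq0$ has Euler characteristic $0$. On it $k=2$, except along the two curves $g_0=0$ and $g_0=4r_1r_2$, where $k=1$. Each curve has genus one, with $4$ points on the diagonal and $8$ points on $r_1r_2=0$ removed. So this locus contributes $24$ to $\int k$.

The locus where exactly one $r_i$ vanishes consists of four copies of $\CC^*$. On it $k=1$, except at $8$ points where $k=0$, so it contributes $-8$. Where both $r_i$ vanish, $k=0$. Thus $\int k=16$ and $\chi(S)=-128$.
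\end{proof}

Since $2h=4H$ on $G_1$, lemmas \ref{lem:ordinary} and \ref{lem:exceptional} show that the second term of \eqref{eq:split} is $2\cdot2J_2+4n\cdot128$. Together with \eqref{eq:main}, this proves proposition \ref{prop:O5}.

\subsection{The ED degree of the two-view variety}\label{sec:final}
\begin{thm}\label{thm:ed}
For $n\geq6$, the ED degree of $X_n$ is
\[
2^n\left[34+48n+80\binom n2+116\binom n3+128\binom n4+80\binom n5\right]+12-48n-704\binom n2-512\binom n3,
\]
which equals $p(n)$.
\end{thm}
\begin{proof}
By proposition \ref{prop:euler}, $-\ED(X_n)=\int_{O_5}\Theta+J_1/2+2(6-12n)$. Now substitute proposition \ref{prop:O5} and equations \eqref{eq:J1} and \eqref{eq:J2}.
\end{proof}

Unit vectors are not general points of $W^n$, so one more argument is needed.

\begin{proof}[Proof of theorem \ref{thm:main}]
Index the $2n$ factors of $W^n=V^{2n}$ by $i$. Fix nonzero weights $c_i$, and let $\mathbb S=\{u:|u_i|^2=c_i\text{ for all }i\}$. The theorem concerns the case $c_i=1$. Let $u$ be a general point of $\mathbb S$.

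The torus $(\CC^*)^{2n}$ acts on $\KK$ and on $\Con(X_n)$ by $(z_i,\xi_i)\mapsto(\lambda_iz_i,\xi_i/\lambda_i)$, and $\ip{z_i}{\xi_i}=0$ on both. Hence $\kappa^{-1}(\mathbb S)$ is given by $|z_i|^2+|\xi_i|^2=c_i$. Only finitely many elements of the torus carry a given point into this set.

Let $\KK^1\subset\KK^0$ be the invariant dense open set on which $4|z_i|^2|\xi_i|^2\neq c_i^2$ for all $i$. By proposition \ref{prop:hd}, its complements in $\Con(X_n)$ and in $\KK|_{O_5}$ have dimension less than $6n$. They therefore meet $\kappa^{-1}(\mathbb S)$ in dimension less than $4n=\dim\mathbb S$, and miss $\kappa^{-1}(u)$. On $\KK^1$, differentiating along the torus shows that $\kappa$ is transverse to $\mathbb S$. By generic smoothness, $\kappa:\Con(X_n)\to W^n$ is \'etale at every point over $u$.

This map is also proper near $u$. Let $\Lambda\subset T^*W^n$ be the limit, as $\varepsilon\to0$, of the Lagrangians $\{(z+\xi,\varepsilon\xi):(z,\xi)\in\Con(X_n)\}$. It is conic and isotropic. Its covectors at a general point of any subvariety annihilate the tangent space of that subvariety, so at $u$ they satisfy $\xi_i\in\CC u_i$. On the other hand, the identity $|\xi_i|^2=\ip{u_i}{\xi_i}$ on $\Con(X_n)$ becomes $|\xi_i|^2=0$ on $\Lambda$. Since $c_i\neq0$, the fiber of $\Lambda$ at $u$ contains no nonzero covector. Thus $\xi$ stays bounded near $u$, and $\kappa^{-1}(u)$ consists of $\ED(X_n)=p(n)$ reduced points of $\KK^0$.

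The function \eqref{eq:error} is the sum of the squared distances from the $u_j$ to the spaces $M_{\nu_j}$. Its critical points are therefore those of $\sum|u_j-z_j|^2$ on the vector bundle $\{z_j\in M_{\nu_j}\}$, and nondegeneracy is preserved. The ruling $M_\nu$ gives a small resolution of $Z$ over $O_5$, and a covector that pulls back to zero on it lies in $\Con(Z)$. So every critical point gives a point of $\KK|_{O_5}$ over $u$, which lies in $\KK^0$. Over $Z^0$ the vector bundle maps isomorphically to an open subset of $X_n$. This proves the complex count.

Finally, let $u$ be real. Choosing $R$, the sign of $t$, and a unit vector on $[\nu_1]$ gives an eightfold cover of the real domain of \eqref{eq:error}. This cover is $SO_3(\RR)^2\times(S^1)^{n-1}$, whose Betti numbers modulo $2$ add up to $2^{n+3}$. The error is a Morse function on it, so there are at least $2^n$ real critical points.
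\end{proof}

\end{document}
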